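\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Var}{\m{Var}}
\newcommand{\ok}{\m{ok}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\to_{\m{h}}}
\newcommand{\std}{\Rrightarrow}
\newcommand{\Step}{\textsc{Step}}
\newcommand{\Head}{\textsc{Head}}
\newcommand{\Norm}{\textsc{Norm}}

\title{The Cost of Failure in Conditional Term Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which computational resource is measured by the conditional
runtime complexity of Kop, Middeldorp, and Sternagel. Confluent systems of
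polynomial complexity compute exactly the single-valued $\m{NP}$ functions.
If all overlaps between rules are infeasible they compute exactly the
$\m{UP}$ functions, and if the rules exclude each other syntactically they
compute exactly the polynomial-time functions. In particular, the invariance
theorem of unconditional rewriting carries over to this measure if and only
if $\m{P} = \m{NP}$. We also show that charging one unit for each failed rule
attempt gives a measure that bounds normalization time up to a constant factor.
\end{abstract}

\section{Introduction}

The runtime complexity of a term rewrite system is the largest number of steps
that can be taken from a function call of a given size. An invariance theorem
ties this number to actual computation: if a confluent system has polynomial
runtime complexity, then its normal forms can be computed in polynomial
time~\cite{AM10} (see also~\cite{DLM12}). This is what allows us to read the
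output of a complexity tool as a statement about running time.

In conditional rewriting, an engine also spends time on rules whose conditions
turn out to be false. Kop, Middeldorp, and Sternagel~\cite{KMS17} therefore
defined a \emph{conditional runtime complexity} that includes the steps made
while evaluating such conditions, and put it forward as a bound on
normalization time. They translated it exactly into context-sensitive rewriting
and showed how to bound it by interpretations. To our knowledge, no invariance
theorem has been proved for this measure. We therefore ask: what does a
polynomial bound on conditional complexity say about the function that a system
computes?

\paragraph{Contribution.}
We answer this question for the systems studied in~\cite{KMS17}. The answer
depends on how the rules overlap.
\begin{center}
\begin{tabular}{l|l|l}
confluent systems of & functions & normal forms in \\
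polynomial complexity & computed & polynomial time \\
\hline
rules exclude each other syntactically & $\m{FP}$ & always \\
all overlaps are infeasible & $\m{UPSV}$ & if and only if $\m{P} = \m{UP}$ \\
arbitrary overlaps & $\m{NPSV}$ & if and only if $\m{P} = \m{NP}$
\end{tabular}
\end{center}
The same table holds if failed evaluations are ignored altogether. So counting
the steps inside failed conditions does not change the class of functions with
polynomial complexity. The first row includes the orthogonal systems and the
rules with branching conditions that were left as future work in~\cite{KMS17}.
For it we give an evaluator whose running time is polynomial in the number of
successful steps alone. The upper bound in the last row holds for all
deterministic conditional systems, without linearity or constructor
restrictions. Finally, we repair the measure so that it does bound time.

\paragraph{Organization.}
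Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:analysis}
presents the examples that lead to the three classes of systems.
Section~\ref{sec:head} develops a demand-driven form of conditional rewriting,
which Section~\ref{sec:upper} uses to simulate rewriting by machines.
Section~\ref{sec:lower} gives the converse simulation, and
Section~\ref{sec:main} combines the two. Section~\ref{sec:attempts} treats the
repaired measure. Related and future work are discussed in
Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

We use the standard notation of term rewriting~\cite{BN98,O02}. All signatures
and systems are finite. A \emph{deterministic CTRS} $\RR$ consists of rules
\[
\ell \to r \Leftarrow a_1 \approx b_1, \dots, a_k \approx b_k
\qquad (k \geqslant 0)
\]
where $\ell$ is not a variable,
$\Var(a_j) \subseteq \Var(\ell,b_1,\dots,b_{j-1})$, and
$\Var(r) \subseteq \Var(\ell,b_1,\dots,b_k)$. The relation $\to$ is the least
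one such that $s[\ell\sigma]_p \to s[r\sigma]_p$ whenever
$a_j\sigma \to^* b_j\sigma$ for all $j$. Root symbols of left-hand sides are
\emph{defined}, and all other symbols are \emph{constructors}. A \emph{basic}
term is a defined symbol applied to constructor terms.

A \emph{derivation} is a rewrite sequence together with, recursively,
derivations for the conditions of its steps. Its \emph{cost} is its total number
of rule applications. The \emph{successful runtime complexity}
$\m{src}_\RR(n)$ is the supremum of the costs of derivations that start from
basic terms of size at most $n$.

We write $s \rightsquigarrow a_j\sigma$ if $s$ has a subterm $\ell\sigma$ and
the first $j-1$ conditions of the rule hold under $\sigma$. A term is
\emph{quasi-decreasing} if it starts no infinite sequence of $\to$ and
$\rightsquigarrow$ steps. A system is quasi-decreasing if all terms are.

A \emph{pattern} is a linear constructor term. Following~\cite{KMS17}, a
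deterministic CTRS is a \emph{strong CCTRS} if in every rule
$\ell = f(\ell_1,\dots,\ell_n)$, and $\ell_1,\dots,\ell_n,b_1,\dots,b_k$ are
patterns with pairwise disjoint sets of variables. Patterns are \emph{stable}:
every reduct of $p\theta$ has the form $p\sigma$ with
$\theta(x) \to^* \sigma(x)$ for all $x \in \Var(p)$.

We now recall the measure of~\cite{KMS17}. In a \emph{labeled} term, each
occurrence of a defined symbol carries the set of its rules that are still to be
tried. In $\m{label}(t)$ all these sets are full, and in a \emph{labeled normal
form} they are all empty. Terms are always renamed apart before unification.

\begin{defi}
\label{def:labeled}
A \emph{labeled step} $\rightharpoonup$ acts on a subterm $f_Q(\vec s\,)$ with a
rule $\rho \in Q$, whose left-hand side is $f(\vec\ell\,)$, in one of three ways.
\begin{itemize}
\item \emph{Mismatch.} The tuple $\vec s$ is an instance of a linear tuple of
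labeled normal forms that does not unify with $\vec\ell$. Then $\rho$ is removed
from $Q$, at cost $0$.
\item \emph{Success.} We have $\vec s = \vec\ell\sigma$ and
$\m{label}(a_j)\sigma \rightharpoonup^* b_j\sigma$ for all $j$. The subterm is
replaced by $\m{label}(r)\sigma$. The cost is $1$ plus the costs of these
reductions.
\item \emph{Failure.} We have $\vec s = \vec\ell\sigma$ and, for some $j$,
$\m{label}(a_i)\sigma \rightharpoonup^* b_i\sigma$ for all $i < j$ and
$\m{label}(a_j)\sigma \rightharpoonup^* u\tau$, where $u$ is a linear labeled
normal form that does not unify with $b_j$. Then $\rho$ is removed from $Q$. The
cost is the sum of the costs of these reductions.
\end{itemize}
The cost of a reduction is the sum of the costs of its steps. If $t$ is
quasi-decreasing then $\m{dh}(t)$ is the largest cost of a reduction from
$\m{label}(t)$, and otherwise $\m{dh}(t) = \infty$. The \emph{conditional
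runtime complexity} $\m{crc}_\RR(n)$ is the maximum of $\m{dh}(t)$ over basic
terms $t$ of size at most $n$.
\end{defi}

Applying $\m{label}$ to all terms of a derivation gives a labeled reduction of
the same cost. Hence
\begin{equation}
\label{eq:srccrc}
\m{src}_\RR(n) \leqslant \m{crc}_\RR(n).
\end{equation}

Binary words are written as terms over unary constructors $\m{0}$, $\m{1}$ and
a constant $\eps$. For a word $\beta$, the term $\beta(t)$ puts the letters of
$\beta$ on top of $t$. Let $\m{main}$ be a unary defined symbol and $\ok$ a
unary constructor. We say that $\RR$ \emph{computes} a partial function
$\varphi$ on words if, for all words $x$ and $v$,
\[
\m{main}(x) \to^* \ok(v) \quad\text{if and only if}\quad \varphi(x) = v.
\]
A partial function $\varphi$ is in $\m{NPSV}$ if some nondeterministic
polynomial-time machine accepts exactly its domain and outputs $\varphi(x)$ on
every accepting path~\cite{S94}. It is in $\m{UPSV}$ if the machine can be
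chosen with at most one accepting path per input, and in $\m{FP}$ if it can be
chosen deterministic. The domains of these functions form the classes $\m{NP}$,
$\m{UP}$~\cite{V76}, and $\m{P}$, respectively. Algorithms receive and return
terms as directed acyclic graphs (dags).

\paragraph{Limitations.}
We consider runtime complexity, not derivational complexity. Unless stated
otherwise, $\RR$ is a strong CCTRS.

\section{Analysis}
\label{sec:analysis}

Definition~\ref{def:labeled} charges for the successes that occur inside a
failed attempt. Our first example shows how much can be computed by attempts
that contain no success at all.

\begin{exa}
\label{ex:sq}
The system $\RR_{\m{sq}}$ has the following rules, for
$\alpha \in \{\m{0},\m{1}\}$:
\begin{align*}
\m{sq}(\alpha(x),u,v) &\to \ok(y) \Leftarrow \m{sq}(x,\alpha(u),v) \approx \ok(y) \\
\m{sq}(\alpha(x),u,v) &\to \ok(y) \Leftarrow \m{sq}(x,u,\alpha(v)) \approx \ok(y) \\
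\m{sq}(\eps,\alpha(u),\alpha(v)) &\to \ok(y) \Leftarrow \m{sq}(\eps,u,v) \approx \ok(y) \\
\m{sq}(\eps,\eps,\eps) &\to \ok(\eps)
\end{align*}
It deals the letters of a word onto two piles and then compares the piles. Thus
$\m{sq}(w,\eps,\eps)$ rewrites to $\ok(\eps)$ exactly if $w$ is an interleaving
of two copies of one word. This property is $\m{NP}$-complete~\cite{BS14}, even
for binary words~\cite{BV20}.

Nevertheless $\RR_{\m{sq}}$ is confluent and quasi-decreasing, and its
conditional runtime complexity is linear, as Lemma~\ref{lem:runs} will show. A
wrong deal fails without a single successful step, so it costs nothing. Only the
right deal is paid for. If $w$ has odd length $n$, every labeled reduction from
$\m{label}(\m{sq}(w,\eps,\eps))$ has cost $0$. Yet reaching a labeled normal
form takes at least $2^n$ failed steps, because both dealing rules must fail at
every level.
\end{exa}

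So the uncharged steps are not within a constant factor of the charged ones,
contrary to a remark at the end of~\cite[Section~5]{KMS17}. In
$\RR_{\m{sq}}$, two overlapping rules can both succeed. Programs more often use
overlapping rules of which at most one succeeds.

\begin{exa}
\label{ex:even}
In~\cite{KMS17}, the parity of a successor is defined by the rules
\[
\m{even}(\m{s}(x)) \to \m{true} \Leftarrow \m{odd}(x) \approx \m{true}
\qquad
\m{even}(\m{s}(x)) \to \m{false} \Leftarrow \m{even}(x) \approx \m{true}
\]
and similar rules for $\m{odd}$. The two conditions exclude each other, but
seeing this takes an induction. In the branching variant discussed there, the
second condition is $\m{odd}(x) \approx \m{false}$, and the exclusion is visible
in the syntax. Both variants have linear $\m{src}$ and exponential $\m{crc}$.
\end{exa}

To make this distinction precise, we write $b_0$ for the tuple
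$(\ell_1,\dots,\ell_n)$ of a rule, and we name each variable after its place of
occurrence in $b_0,\dots,b_k$. Two patterns, or two tuples of patterns,
\emph{clash} if they have different constructors at a common position. For
patterns this is the same as not being unifiable.

\begin{defi}
\label{def:classes}
Let $\RR$ be a confluent strong CCTRS.
\begin{itemize}
\item $\RR$ is \emph{unambiguous} if no term can be rewritten at the root by two
different rules. In other words, all overlaps between different rules are
infeasible.
\item $\RR$ is \emph{exclusive} if for any two different rules of the same
defined symbol there is a $j \geqslant 0$ such that both rules have at least $j$
conditions, they agree on $b_0,\dots,b_{j-1}$ and on $a_1,\dots,a_j$, and their
patterns $b_j$ clash.
\end{itemize}
A measure is \emph{realistic} for a class of confluent systems if, for every
system of the class on which the measure is polynomially bounded, normal forms
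of ground basic terms can be computed in polynomial time.
\end{defi}

If $j = 0$ for all pairs of rules, we obtain the orthogonal systems. Even for
these it is not evident that $\m{crc}$ is realistic.

\begin{exa}
\label{ex:berry}
Under the single rule
$\m{g}(\m{s}(x)) \to \m{a} \Leftarrow
\m{c}(\m{g}(x),\m{g}(x)) \approx \m{c}(\m{a},\m{a})$
no step ever succeeds, yet innermost evaluation of $\m{g}(\m{s}^n(\m{a}))$ makes
$2^n - 1$ attempts. One would like to evaluate only those arguments that are
needed. But consider Berry's left-hand sides~\cite{B78}
\[
\m{f}(\m{a},\m{b},x) \qquad \m{f}(x,\m{a},\m{b}) \qquad \m{f}(\m{b},x,\m{a}).
\]
They clash pairwise, and no argument is needed by all three. Whichever argument
we start with may be irrelevant and may hide a huge computation of cost $0$.
\end{exa}

\section{Head Reduction}
\label{sec:head}

A derivation can be rearranged so that a subterm is rewritten only when a pattern
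asks for its root symbol. In this section and the next, all terms that are
rewritten are ground.

\begin{defi}
\label{def:head}
\emph{Head steps} $s \hs t$ and \emph{lazy matching} $s \vdash_\theta p$ of a
pattern $p$ are defined together by induction.
\begin{enumerate}
\item $s \vdash_\theta x$ if $x$ is a variable and $\theta(x) = s$.
\item $s \vdash_\theta c(p_1,\dots,p_n)$ if $s \hs^* c(s_1,\dots,s_n)$ and
$s_i \vdash_\theta p_i$ for all $i$.
\item $f(s_1,\dots,s_n) \hs r\theta$ if there is a rule
$f(\ell_1,\dots,\ell_n) \to r \Leftarrow a_1 \approx b_1,\dots,a_k \approx b_k$
with $s_i \vdash_\theta \ell_i$ for all $i$ and $a_j\theta \vdash_\theta b_j$
for all $j$.
\end{enumerate}
The \emph{trace} of a proof by these clauses lists the rules used in clause~(3),
in the order in which they are entered when premises are read from left to right.
The \emph{cost} of the proof is the length of its trace.
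\end{defi}

A straightforward induction gives the following.

\begin{lem}
\label{lem:sound}
If $s \hs t$ or $s \vdash_\theta p$ has a proof of cost $N$, then there is a
derivation of cost $N$ from $s$ to $t$ or to $p\theta$, respectively. \qed
\end{lem}

The proof of a head step is determined by its starting term and its trace. Given
a dag for $s$ and a list of $N$ rules, we can check in polynomial time whether
the list is the trace of a head step from $s$, and build the result. Each rule
inspects a bounded number of nodes, and it instantiates $a_1,\dots,a_k$ and $r$
by placing a bounded number of new nodes on top of existing ones. So a head step
of cost $N$ adds $O(N)$ nodes to the dag.

For the converse of Lemma~\ref{lem:sound}, let $\std$ be the least relation such
that $s \std g(t_1,\dots,t_n)$ whenever $s \hs^* g(s_1,\dots,s_n)$ and
$s_i \std t_i$ for all $i$. Here $g$ is any function symbol. This relation is
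reflexive, and $s \hs s' \std t$ implies $s \std t$. Moreover,
$u\theta \std u\sigma$ holds if $\theta(x) \std \sigma(x)$ for all
$x \in \Var(u)$.

\begin{lem}
\label{lem:standard}
\leavevmode
\begin{enumerate}
\item If $s \std p\sigma$ for a pattern $p$, then $s \vdash_\theta p$ for some
$\theta$ with $\theta(x) \std \sigma(x)$ for all $x \in \Var(p)$.
\item If $s_i \std t_i$ for all $i$ and a rule $\rho$ rewrites $f(\vec t\,)$ to
$u$ at the root, then $\rho$ gives a head step $f(\vec s\,) \hs u'$ with
$u' \std u$.
\item If $s \std t \to^* u$ then $s \std u$.
\end{enumerate}
In particular, $s \to^* u$ implies $s \std u$. If $u$ is a constructor term, it
also implies $s \vdash_\varnothing u$.
\end{lem}

\begin{proof}
Part (1) follows by induction on $p$. The substitutions for the arguments can be
joined because $p$ is linear. We prove (2) and then (3), by induction on the cost
of the given derivation.

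For (2), let $f(\vec t\,) = \ell\sigma$ and $u = r\sigma$. Part (1) gives
$\theta$ with $s_i \vdash_\theta \ell_i$ for all $i$, and with
$\theta(x) \std \sigma(x)$ on $\Var(\ell)$. Suppose that $\theta$ has been
extended to $b_1,\dots,b_{j-1}$ with the same property. Then
$a_j\theta \std a_j\sigma \to^* b_j\sigma$, and this derivation has smaller cost.
So $a_j\theta \std b_j\sigma$ by (3). Part (1) now extends $\theta$ to the new
variables of $b_j$, with $a_j\theta \vdash_\theta b_j$. After $k$ such extensions
we have $f(\vec s\,) \hs r\theta \std r\sigma$.

For (3) it suffices to treat a single step $t \to u$, which we do by induction on
its position. Write $t = g(\vec t\,)$ and $s \hs^* g(\vec s\,)$ with
$s_i \std t_i$. If the step lies in some $t_i$, the inner induction hypothesis
applies. If it lies at the root, (2) gives $s \hs^* g(\vec s\,) \hs u' \std u$.
\end{proof}

\begin{lem}
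\label{lem:unique}
If $\RR$ is unambiguous then every term has at most one head step, and this step
has only one proof.
\end{lem}

\begin{proof}
Suppose that $f(\vec s\,)$ has head steps by a rule $\rho$ with substitution
$\theta$ and by a rule $\rho'$ with substitution $\theta'$. By
Lemma~\ref{lem:sound}, $s_i$ rewrites to both $\ell_i\theta$ and
$\ell_i'\theta'$. Let $u_i$ be a common reduct of these two terms. By stability,
$f(\vec u\,) = \ell\sigma$ for some $\sigma$ with $\theta(x) \to^* \sigma(x)$ on
$\Var(\ell)$.

We extend $\sigma$ to $b_1,\dots,b_k$ in turn, keeping this property. The term
$a_j\theta$ rewrites to $a_j\sigma$ and to $b_j\theta$. By confluence these have
a common reduct, and by stability this reduct defines $\sigma$ on $\Var(b_j)$
with $a_j\sigma \to^* b_j\sigma$. Thus $\rho$ rewrites $f(\vec u\,)$ at the root.
By symmetry so does $\rho'$, and hence $\rho = \rho'$.

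Uniqueness of the proof now follows by induction on its cost. The premises are
determined one after the other, since head steps of smaller cost are unique and a
term with a constructor root has no head step.
\end{proof}

\section{From Rewriting to Machines}
\label{sec:upper}

The results of this section need only a bound on $\m{src}_\RR$. By
\eqref{eq:srccrc} they apply to $\m{crc}_\RR$ as well.

\subsection{Nondeterministic Evaluation}

We begin with a bound that needs no restriction on the patterns. It adapts the
graph implementation of unconditional rewriting from~\cite{AM10}.

\begin{lem}
\label{lem:check}
Let $\RR$ be any deterministic CTRS. In a derivation of cost $N$ from $t$, all
terms have depth $O(|t|+N)$. The derivation can be described and checked, and its
last term built, in time polynomial in $|t|+N$.
\end{lem}

\begin{proof}
Let $c$ bound $|a_1| + \dots + |a_k| + |r|$ for all rules. We show by induction on
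$N$ that no term is deeper than $\m{depth}(t) + cN$. It suffices to consider one
step. Let its redex have depth $d$, and let the derivations of its conditions have
costs $N_1,\dots,N_k$. The variables of $\ell$ are bound to terms of depth at most
$d$. By the induction hypothesis, evaluating condition $j$ raises the bound on the
depth by at most $|a_j| + cN_j$. So all terms in the conditions, and $r\sigma$,
have depth at most $d + c(1 + N_1 + \dots + N_k)$, as required.

We describe the derivation by its tree of rule applications, each with its
position. The substitutions are recovered by matching. Each application creates a
bounded number of nodes and copies one path of length $O(|t|+N)$, so the dags have
polynomial size. Equality of terms given as dags, which non-linear matching needs,
is decidable in polynomial time.
\end{proof}

\begin{thm}
\label{thm:np}
Let $\RR$ be a deterministic CTRS with polynomially bounded $\m{src}_\RR$.
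\begin{enumerate}
\item If $\RR$ computes $\varphi$ then $\varphi \in \m{NPSV}$.
\item A normal form of a ground basic term can be computed in polynomial time with
an $\m{NP}$ oracle.
\item If $\RR$ is an unambiguous strong CCTRS that computes $\varphi$, then
$\varphi \in \m{UPSV}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), guess a derivation from $\m{main}(x)$, check it by
Lemma~\ref{lem:check}, and output $v$ if it ends in $\ok(v)$ for a word $v$. The
depth bound shows that $v$ has polynomial length.

For (2), use the oracle to find the largest cost of a derivation from the given
term, and then a derivation of that cost by prefix search. Its last term is a
normal form, since a further step would increase the cost.

For (3), perform head steps on $\m{main}(x)$ until the root is a constructor,
guessing only the rules. This root must be $\ok$. Continue in the same way with
its argument, output each letter that appears, and accept on reaching $\eps$.
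Accepting paths correspond one-to-one to proofs of
$\m{main}(x) \vdash_\varnothing \ok(v)$ for words $v$. By Lemmas~\ref{lem:sound}
and~\ref{lem:standard}, such a proof exists exactly if $\varphi(x) = v$. Its cost
is polynomial, so all paths can be cut off after polynomial time. By
Lemma~\ref{lem:unique} there is at most one such proof.
\end{proof}

\subsection{An Evaluator for Exclusive Systems}

In Example~\ref{ex:berry} no argument is needed by all three rules, but every rule
needs two arguments. If we evaluate all three side by side until one of them
finishes, the waste is governed by the \emph{cheaper} of the two needed arguments.
This suffices for a polynomial bound.

Let $\RR$ be exclusive. We define two procedures, either of which may fail or run
forever. The procedure $\Head(s)$ applies $\Step$ until the root of the term is a
constructor.

The procedure $\Step(f(\vec s\,))$ starts with the set $Q$ of all rules for $f$ and
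goes through stages $j = 0,1,\dots$. Stage $0$ matches $\vec s$ against the tuples
$b_0$ of the rules in $Q$. Stage $j \geqslant 1$ matches $a_j\theta$ against their
patterns $b_j$. Each stage selects one pattern, extends $\theta$, and removes the
rules with another pattern from $Q$. If, after stage $j$, some rule in $Q$ has
exactly $j$ conditions, then $\Step$ returns its instantiated right-hand side
$r\theta$. By exclusivity, such a rule is the only member of $Q$. If there is no
such rule, all members of $Q$ have the same $a_{j+1}$, and any two of their
patterns $b_{j+1}$ are equal or clash.

It remains to describe a stage. We view a single pattern as a tuple of length one.
A stage \emph{stores} terms and \emph{records} constructors at positions.
Initially the terms to be matched are stored at the top positions of the tuple. To
\emph{resolve} a position $q$, we run $\Head$ on the term stored at $q$. If it
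returns $c(u_1,\dots,u_m)$, we record $c$ at $q$ and store $u_i$ at position $qi$.
The term stored at $q$ is left unchanged.

A tuple is \emph{live} if none of its constructors differs from a constructor
recorded at the same position. Its \emph{pending} positions are its non-variable
positions at which a term is stored but nothing is recorded. The stage repeatedly
executes the first of the following cases that applies.
\begin{enumerate}
\item[(a)] If no tuple is live, fail.
\item[(b)] If a live tuple has no pending position, select it. Bind each of its
variables to the term stored at the position of that variable, and end the stage.
\item[(c)] If some position is pending for all live tuples, resolve it. Fail if
this fails.
\item[(d)] Otherwise, start resolving all pending positions of all live tuples.
The runs take turns, each making one call of $\Step$ per turn; nested calls count.
As soon as one run returns, record its result and abandon the others. Drop runs
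that fail, and fail if all of them do.
\end{enumerate}

\begin{lem}
\label{lem:evaluator}
For every exclusive $\RR$ there is an integer $e$ with the following properties.
If $\Step(s)$ returns $t$ then $s \hs t$. Conversely, if $s \hs t$ has a proof of
cost $N$, then $\Step(s)$ returns $t$ after at most $N^e$ calls of $\Step$ in
total.
\end{lem}

\begin{proof}
In case (b), all constructors of the selected tuple have been recorded. So the
first claim follows by induction on the execution.

For the second claim, let $D$ be the total number of constructor occurrences in the
patterns of $\RR$, and choose $e \geqslant 1$ with $2^e \geqslant D^2 + 2$. We use
induction on $N$. Let $\rho$ be the rule of the given head step. For each
non-variable position in the patterns $b_0,\dots,b_k$ of $\rho$, the proof contains
a sequence of head steps that produces the required constructor. We call these
positions \emph{needed}. Let $n_1 \geqslant n_2 \geqslant \cdots$ be the costs of
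the sequences, padded with zeros, so that $N = 1 + \sum_i n_i$. By the induction
hypothesis, $\Head$ reproduces the result of the $i$-th sequence with at most
$n_i^e$ calls.

Consider a stage, and let $p$ be the tuple of $\rho$ in that stage. Throughout the
stage, $p$ is live and the terms stored at its positions are those of the given
proof. Indeed, resolving a needed position gives the same result as the proof, and
resolving any other position affects neither property. So case (a) never occurs.

Let $p'$ be another live tuple. Then $p$ and $p'$ clash at some position. Since both
are live, nothing is recorded there. The topmost unrecorded position on the path to
the clash is therefore pending for both. We conclude:
\begin{quote}
($\ast$) every other live tuple shares a pending position with $p$.
\end{quote}
By ($\ast$), case (b) can only select $p$, and it then produces the bindings of the
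proof. Case (c) resolves a needed position, and each needed position is resolved at
most once.

In case (d), the tuple $p$ has at least two pending positions. It has at least one,
as (b) does not apply. If it had exactly one, that position would be pending for all
live tuples by ($\ast$), and (c) would apply. One of these two needed positions has
cost at most $n_2$. So some run returns within $n_2^e$ turns, and the at most $D$
runs together make at most $D n_2^e$ calls.

Each execution of (c) or (d) records a new position, so there are at most $D$ of
them in all stages together. Hence $\Step(s)$ selects $\rho$ and returns $t$, and
the number of calls is at most
\[
1 + \sum_i n_i^e + D^2 n_2^e
\;\leqslant\; 1 + (n_1+n_2)^e + \sum_{i \geqslant 3} n_i^e
\;\leqslant\; N^e .
\]
The first inequality holds because $n_1 \geqslant n_2$, so that the binomial
theorem gives $(n_1+n_2)^e \geqslant n_1^e + n_2^e + (2^e-2)\,n_2^e$.
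\end{proof}

An execution with $m$ calls takes time polynomial in $m$ and the size of the input
dag. Each call creates a bounded number of nodes and executes a bounded number of
cases, and passing control through nested instances of (d) costs $O(m)$ per call.

If case (d) never occurs, the proof shows that $N$ calls suffice. For instance, the
branching variant of Example~\ref{ex:even} is evaluated with linearly many calls.
The proof also shows that $\Step$ selects the rule of any given head step. By
Lemma~\ref{lem:standard}(2), exclusive systems are therefore unambiguous.

\subsection{Normal Forms}

To compute a normal form we must also recognize terms that are stuck, without
following their failing conditions to the end. A bound on $\m{src}_\RR$ tells us
when to stop.

\begin{thm}
\label{thm:nf}
Let $\m{src}_\RR$ be polynomially bounded. Suppose that $\RR$ is exclusive, or that
$\RR$ is unambiguous and $\m{P} = \m{UP}$. Then normal forms of ground basic terms
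can be computed in polynomial time.
\end{thm}

\begin{proof}
In both cases there is a polynomial-time \emph{step finder}. Given a dag $s$ and a
number $N$ in unary, it returns some $t$ with $s \hs t$ or gives up, and it does not
give up if $s$ has a head step of cost at most $N$. For exclusive systems we run
$\Step(s)$ for at most $N^e$ calls. For unambiguous systems, consider the triples
$(s,1^N,w)$ such that $w$ is a prefix of the trace of a head step from $s$ of cost at
most $N$. By Lemma~\ref{lem:unique} they form a language in $\m{UP}$. If
$\m{P} = \m{UP}$, we find the trace by prefix search.

Let $t$ be a ground basic term, and let $N$ be the value of the polynomial bound at
$|t|$. The procedure $\Norm(s)$ applies the step finder with bound $N$ until it gives
up, say at $g(s_1,\dots,s_n)$. It then returns $g(\Norm(s_1),\dots,\Norm(s_n))$. We
keep all dags maximally shared, and we store results in a table so that no term is
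treated twice.

Consider the execution of $\Norm(t)$. At any moment, Lemma~\ref{lem:sound} combines
the head steps made so far into one derivation from $t$, and the current term is a
subterm of the last term of that derivation. This has two consequences. First, the
head steps have total cost at most $N$. So only $|t| + O(N)$ distinct subterms arise,
and the running time is polynomial. Second, any head step of the current term has cost
at most $N$. So the step finder gives up only on terms without a head step.

It remains to show, by induction on the execution, that each result
$g(u_1,\dots,u_n)$ is a normal form. The $u_i$ are normal forms with
$s_i \to^* u_i$, so $s_i \std u_i$. If $g(\vec u\,)$ were reducible at the root, then
$g(\vec s\,)$ would have a head step by Lemma~\ref{lem:standard}(2). We have just
excluded this.
\end{proof}

\section{From Machines to Rewriting}
\label{sec:lower}

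We now generalize Example~\ref{ex:sq}. The idea is to perform each move of a machine
by entering a condition, so that nothing succeeds until the machine accepts. Some care
is needed, because confluence and unambiguity concern all terms, including those that
encode no reachable configuration.

\subsection{Run Systems}

\begin{defi}
A \emph{run system} has constructors $\eps$, $\m{0}$, $\m{1}$, $\ok$ and rules of the
two forms
\[
L \to \ok(\beta(y)) \Leftarrow L' \approx \ok(y)
\qquad\text{and}\qquad
L \to \ok(\eps).
\]
Here $L$ and $L'$ are basic terms without $\ok$, the term $L$ is linear,
$\Var(L') \subseteq \Var(L)$, $y$ is fresh, and $\beta$ is a word. We abbreviate these
rules as $L \mapsto_\beta L'$, omitting $\beta$ if it is empty, and as
$L \mapsto \m{accept}$.

A \emph{run} from a term with a defined root repeatedly replaces the whole term
$L\sigma$ by $L'\sigma$. It is \emph{accepting} if it ends with a rule of the second
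form. Its \emph{output} is the concatenation of its words $\beta$. We write $h(s)$ for
the supremum of the number of rules used by a run from $s$.
\end{defi}

Run systems are strong CCTRSs. The \emph{shape} of $f(s_1,\dots,s_n)$ is obtained by
replacing, in each $s_i$, the maximal subterm whose root is not $\eps$, $\m{0}$, or
$\m{1}$ by a hole, if there is such a subterm. The sequences of rules that form runs
from a term depend only on its shape. A rewrite step replaces a term with a defined root
by a term with root $\ok$. Hence steps below the root do not change the shape.

\begin{lem}
\label{lem:runs}
Let $\RR$ be a run system in which $h(s)$ is finite for all $s$.
\begin{enumerate}
\item A rule $\rho$ rewrites $s$ to $u$ at the root if and only if $u = \ok(v)$, where
$v$ is the output of an accepting run from $s$ that starts with $\rho$.
\item $\RR$ is quasi-decreasing.
\item $\m{dh}(s) \leqslant h(s)$ for every basic term $s$.
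\item If for every $s$ all accepting runs from $s$ have the same output, then $\RR$ is
confluent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ``if'' direction is an induction on the run. For the other direction we use
induction on the cost, and only conditional rules need attention. The derivation
$L'\sigma \to^* \ok(\sigma(y))$ contains a root step. The term before its first root
step has the shape of $L'\sigma$. By the induction hypothesis, this step yields
$\ok(v')$ for the output $v'$ of an accepting run from $L'\sigma$. Since $\ok(v')$ is a
normal form, $\sigma(y) = v'$.

(2) By (1), each $\to$ step reduces the number of occurrences of defined symbols. So an
infinite sequence would contain infinitely many $\rightsquigarrow$ steps. After the first
of these, all terms have a defined root and all $\to$ steps lie below the root, because a
root step yields a normal form. Let $\delta(s)$ be the largest number of defined symbols
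on a branch of $s$. No step increases $\delta$, and $\to$ steps below the root preserve
$h$. A $\rightsquigarrow$ step from a proper subterm decreases $\delta$, and one from the
whole term decreases $h$. So $(\delta,h)$ would decrease lexicographically infinitely
often, which is impossible.

(3) Consider a labeled reduction from $\m{label}(s)$. We show by induction on $h(s)$ that
either it ends in a term with a defined root and has cost $0$, or it ends in $\ok(v)$ for
a word $v$ and has cost at most $h(s)$.

The arguments of $s$ contain no defined symbols, so all steps lie at the root. Mismatches
are free. A failed step contains a reduction from $\m{label}(L'\sigma)$, where $L'\sigma$
is basic and $h(L'\sigma) < h(s)$. This reduction ends in an instance of a term that does
not unify with $\ok(y)$. Its last term therefore does not have root $\ok$, and it has
cost $0$ by the induction hypothesis. A successful step costs $1$ if the rule is
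unconditional, and at most $1 + h(L'\sigma) \leqslant h(s)$ otherwise. It yields $\ok(v)$
for a word $v$, which ends the reduction.

(4) Consider two steps from the same term. If their positions are parallel, they commute.
If their positions are equal, they have the same result by (1). Otherwise one lies below
the other. The inner step preserves the shape of the outer redex, so by (1) the outer step
can still be made afterwards, with the same result. In all cases the two reducts are
joinable in at most one step each. Hence $\RR$ is confluent.
\end{proof}

In $\RR_{\m{sq}}$, each move of a run from $\m{sq}(x,u,v)$ decreases $2|x|+|u|+|v|$, and
all outputs are empty. This proves the claims about $\RR_{\m{sq}}$ in
Example~\ref{ex:sq}.

\subsection{The Simulation}

A \emph{stack machine} has a finite control and $m \geqslant 2$ stacks over
$\{\m{0},\m{1}\}$. A move depends on the state and on the top letter, or emptiness, of
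each stack. It replaces each top letter by a word (or pushes a word on an empty stack),
appends a word to the output, and changes the state. The machine is deterministic and can
move in every state except its accepting state $q_{\m{f}}$, so it rejects by running
forever. It starts in state $q_0$ with an input $x$ on the first stack, a witness $w$ on
the second, and the other stacks empty.

Stack machines simulate multitape Turing machines with constant slowdown. Suppose that
$\varphi \in \m{NPSV}$ is computed in time $O(n^d)$, where $d \geqslant 1$. By reading the
nondeterministic choices from $w$, we obtain a stack machine $V$ and a constant $C$ with
the following properties.
\begin{enumerate}
\item[(V1)] If $V$ accepts $(x,w)$, then $\varphi(x)$ is defined and is the output of $V$.
\item[(V2)] If $\varphi(x)$ is defined, then $V$ accepts some $(x,w)$ in fewer than
$C(|x|+1)^d - |w|$ moves.
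\end{enumerate}
Here $|x|$ and $|w|$ denote the lengths of the words. If the original machine has at most
one accepting path, we let $V$ reject unless it uses up $w$ exactly. Then also:
\begin{enumerate}
\item[(V3)] For every $x$, the machine $V$ accepts $(x,w)$ for at most one $w$.
\end{enumerate}
If the original machine is deterministic, we can take $w = \eps$ in (V2).

\begin{thm}
\label{thm:lower}
Every $\varphi \in \m{NPSV}$ with time bound $O(n^d)$ is computed by a confluent and
quasi-decreasing strong CCTRS $\RR$ with $\m{crc}_\RR(n) = O(n^d)$. The system can be
chosen unambiguous if the machine for $\varphi$ has at most one accepting path per input,
and orthogonal if that machine is deterministic.
\end{thm}

\begin{proof}
We define a run system. The symbol $\m{clock}$ has $d+2$ arguments, and each state of $V$
becomes a symbol with $m+1$ arguments. For $\alpha \in \{\m{0},\m{1}\}$ and
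$1 \leqslant i \leqslant d$ we take the rules
\begin{align}
\m{main}(x) &\mapsto \m{clock}(x,x,\dots,x,\eps) \label{r:main} \\
\m{clock}(x,\eps,\dots,\eps,\alpha(z_i),z_{i+1},\dots,z_d,k)
&\mapsto \m{clock}(x,x,\dots,x,z_i,\dots,z_d,\m{1}^C(k)) \label{r:tick} \\
\m{clock}(x,\eps,\dots,\eps,k) &\mapsto \m{guess}(x,\eps,\m{1}^C(k)) \label{r:done} \\
\m{guess}(x,w,\m{1}(k)) &\mapsto \m{guess}(x,\alpha(w),k) \label{r:guess} \\
\m{guess}(x,w,\m{1}(k)) &\mapsto q_0(x,w,\eps,\dots,\eps,k) \label{r:start} \\
q(p_1,\dots,p_m,\m{1}(k)) &\mapsto_\beta q'(p_1',\dots,p_m',k) \label{r:move} \\
q_{\m{f}}(z_1,\dots,z_m,k) &\mapsto \m{accept} \label{r:accept}
\end{align}
Rule \eqref{r:tick} replaces $i-1$ copies of $\eps$ by $x$. There is one rule
\eqref{r:move} for each move of $V$, with $\beta$ its output. In it, either $p_j = \eps$
and $p_j' = \gamma_j(\eps)$, or $p_j = \alpha_j(z_j)$ and $p_j' = \gamma_j(z_j)$, where
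$\alpha_j$ is the letter read and $\gamma_j$ the word written. The only overlaps are among
the three rules for $\m{guess}$. For an arbitrary term $t$, let $\hat t$ be the word formed
by the letters at the top of $t$.

\emph{Complexity.} Consider a run from a term whose arguments $t$ all satisfy
$|\hat t\,| \leqslant n$. Read the lengths of the words at the top of the $d$ middle
arguments of $\m{clock}$ as a number in base $n+1$, with the least significant digit first.
Rule \eqref{r:tick} decreases this number. So \eqref{r:tick} and \eqref{r:done} are used at
most $(n+1)^d$ times, after which the last argument has at most $n + C(n+1)^d$ letters at
its top. Each use of \eqref{r:guess}, \eqref{r:start}, or \eqref{r:move} removes one of
these letters. Hence $h$ is $O(n^d)$. By Lemma~\ref{lem:runs}, $\RR$ is quasi-decreasing
and $\m{crc}_\RR(n) = O(n^d)$.

\emph{Confluence.} Consider an accepting run from $\m{guess}(t,t',t'')$, for arbitrary
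terms $t,t',t''$. It first puts some word $u$ on top of $t'$ and then uses
\eqref{r:start}. Replacing each stack argument $s$ by $\hat s$ turns the rest of the run
into an accepting computation of $V$ on $(\hat t, u\,\widehat{t'})$, with the same output.
By (V1) this output is $\varphi(\hat t\,)$, whatever $u$ is. At all other symbols runs are
deterministic, and only $\m{main}$, $\m{clock}$, and $\m{guess}$ lead to $\m{guess}$. So all
accepting runs from any given term have the same output, and $\RR$ is confluent by
Lemma~\ref{lem:runs}(4).

\emph{The function computed.} For a word $x$, the run from $\m{main}(x)$ reaches
$\m{guess}(x,\eps,k)$, where $k$ consists of exactly $C(|x|+1)^d$ letters $\m{1}$. By (V1)
and (V2), it has an accepting continuation if and only if $\varphi(x)$ is defined, and the
output is then $\varphi(x)$. By Lemma~\ref{lem:runs}(1), $\RR$ computes $\varphi$.

\emph{The special cases.} Suppose that two different rules rewrite a term at the root. Then
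the term has the form $\m{guess}(t,t',t'')$, and by Lemma~\ref{lem:runs}(1) it has two
accepting runs with different first rules. These runs put different words $u$ on top of
$t'$, so $V$ accepts two different witnesses for $\hat t$. This contradicts (V3), so under
(V3) the system is unambiguous. In the deterministic case we omit the rules
\eqref{r:guess}. The arguments above still apply, and no overlaps remain.
\end{proof}

\section{The Classification}
\label{sec:main}

We can now state the main result.

\begin{thm}
\label{thm:main}
Let $\varphi$ be a partial function on words.
\begin{enumerate}
\item $\varphi \in \m{FP}$ if and only if $\varphi$ is computed by an exclusive system with
polynomially bounded $\m{crc}$.
\item $\varphi \in \m{UPSV}$ if and only if $\varphi$ is computed by an unambiguous system
with polynomially bounded $\m{crc}$.
\item $\varphi \in \m{NPSV}$ if and only if $\varphi$ is computed by a confluent strong CCTRS
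with polynomially bounded $\m{crc}$.
\end{enumerate}
The three equivalences remain true if $\m{crc}$ is replaced by $\m{src}$, or by any measure
that lies between the two.
\end{thm}

\begin{proof}
Theorem~\ref{thm:lower} gives the ``only if'' directions for the largest measure,
$\m{crc}$. It remains to prove the ``if'' directions for the smallest measure, $\m{src}$.
For (2) and (3) they are contained in Theorem~\ref{thm:np}. For (1), we compute the normal
form of $\m{main}(x)$ by Theorem~\ref{thm:nf}. By confluence, it is $\ok(v)$ for a word $v$
exactly if $\varphi(x) = v$.
\end{proof}

\begin{cor}
\label{cor:realistic}
Conditional runtime complexity is realistic for exclusive systems. It is realistic for
unambiguous systems if and only if $\m{P} = \m{UP}$, and for confluent strong CCTRSs if and
only if $\m{P} = \m{NP}$.
\end{cor}

\begin{proof}
The first claim and the ``if'' directions follow from Theorem~\ref{thm:nf} and
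Theorem~\ref{thm:np}(2). Conversely, let $A$ be a language in $\m{UP}$ or $\m{NP}$, and let
$\varphi$ be the function with domain $A$ and constant value $\eps$. In the system given by
Theorem~\ref{thm:lower}, the normal form of $\m{main}(x)$ is $\ok(\eps)$ exactly if
$x \in A$. So if normal forms can be computed in polynomial time, then $A \in \m{P}$.
\end{proof}

The phenomenon is not confined to functions that are sometimes undefined. Applied to
characteristic functions, Theorem~\ref{thm:main} shows that the three classes of systems
decide exactly the languages in $\m{P}$, $\m{UP} \cap \m{coUP}$, and
$\m{NP} \cap \m{coNP}$. The sorted prime factorization of an integer is unique and can be
checked in polynomial time~\cite{AKS04}. Hence there is a quasi-decreasing confluent system,
with only infeasible overlaps and with polynomial $\m{crc}$, that factors integers given in
binary.

\section{Counting Attempts}
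\label{sec:attempts}

The systems of Section~\ref{sec:lower} rely on the fact that a failed step has no cost of
its own. We show that this is the only obstacle. Mismatches can remain free, even though a
labeled reduction may contain many of them.

\begin{defi}
The \emph{attempt cost} of a labeled reduction is defined as in
Definition~\ref{def:labeled}, except that a failed step costs $1$ plus the costs of its
reductions. We define $\m{ah}(t)$ and $\m{arc}_\RR(n)$ from attempt costs in the same way as
$\m{dh}(t)$ and $\m{crc}_\RR(n)$.
\end{defi}

\begin{thm}
\label{thm:attempts}
Let $\RR$ be a confluent strong CCTRS. A dag for the normal form of a ground
quasi-decreasing term $t$ can be computed with $O(|t| + \m{ah}(t))$ pointer operations.
Moreover, a partial function is in $\m{FP}$ if and only if it is computed by a confluent
strong CCTRS with polynomially bounded $\m{arc}$.
\end{thm}

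\begin{proof}
We use innermost evaluation. The evaluator takes a term $u$, which is a subterm of $t$ or of
a rule, and a substitution $\theta$ that binds its variables to results computed earlier. For
a variable it returns the binding. For $u = g(u_1,\dots,u_n)$ it first evaluates the
arguments to $v_1,\dots,v_n$. It then tries the rules for $g$ in turn. For each rule whose
left-hand side matches $g(\vec v\,)$, it evaluates $a_1,a_2,\dots$ and matches the results
against $b_1,b_2,\dots$. If all of them match, it evaluates the right-hand side and returns
the result. If no rule succeeds, it returns $g(\vec v\,)$.

An infinite chain of nested calls would give an infinite sequence of $\to$ and
$\rightsquigarrow$ steps from $t$. So the evaluator terminates, and it clearly returns a
reduct of $u\theta$.

We show by induction on the execution that the result is a normal form. Suppose that
$g(\vec v\,)$ is returned although some rule rewrites it at the root, with substitution
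$\sigma$. This rule was tried, and its bindings $\theta'$ agreed with $\sigma$ on
$\Var(\ell)$. Assume that $\sigma(x) \to^* \theta'(x)$ for all variables bound before
condition $j$. By the induction hypothesis, the evaluator computed a normal form $w$ of
$a_j\theta'$, which is then also a normal form of $a_j\sigma$. Since
$a_j\sigma \to^* b_j\sigma$, confluence gives $b_j\sigma \to^* w$. By stability, $w$ matches
$b_j$, and the assumption extends to $\Var(b_j)$. So all conditions succeeded, which is a
contradiction.

Give all defined symbols in results the empty label. Results are then ground labeled normal
forms, and such a term unifies with a pattern only if it matches it. So discarding a rule that
does not match is a mismatch step, and trying a rule that does match is a successful or a
failed step. The execution is therefore a labeled reduction from $\m{label}(t)$, and it tries
at most $\m{ah}(t)$ matching rules. Each of these adds a bounded number of symbols to be
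evaluated. Patterns are linear and bindings are shared, so each symbol and each try takes a
bounded number of pointer operations. This proves the time bound, and with it the ``if''
direction of the second claim.

For the other direction, take the orthogonal system of Theorem~\ref{thm:lower}. At most one
rule matches a given basic term $s$. So a labeled reduction from $\m{label}(s)$ has at most
one successful or failed step outside conditions. By induction, $\m{ah}(s) \leqslant h(s)$.
\end{proof}

The methods of~\cite{KMS17} carry over to the attempt cost. Their transformation $\Xi$ has a
rule $(1_\rho)$ for each unconditional rule $\rho$. For a conditional rule it has a rule
$(2_\rho)$ that starts the evaluation of the conditions and a rule $(3_\rho)$ that completes
it. In their simulation of labeled reduction, every successful or failed step begins with
exactly one use of $(1_\rho)$ or $(2_\rho)$. We therefore obtain upper bounds on the attempt
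cost by moving the charge from $(3_\rho)$ to $(2_\rho)$. For interpretations, this means
orienting $(2_\rho)$ strictly.

\section{Conclusions}
\label{sec:conclusion}

Counting rewrite steps in a confluent conditional system measures nondeterministic time,
whether or not the steps inside failed conditions are included. Infeasible overlaps reduce
this to unambiguous time, and syntactic exclusion reduces it to deterministic time, in each
case up to a polynomial. The transformation and interpretation theorems of~\cite{KMS17} are
statements about their measure and are not affected. To read a bound as a bound on running
time, one should either check that the system is exclusive or count attempts.

\subsection{Related Work}

Labeled reduction and the measure $\m{crc}$ are due to Kop, Middeldorp, and
Sternagel~\cite{KMS17}. They also suggested exploiting branching conditions. Invariance for
unconditional rewriting was established by Avanzini and Moser~\cite{AM10} and, for orthogonal
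constructor systems under innermost evaluation, by Dal Lago and Martini~\cite{DLM12}. Both
use graph rewriting, as we do. The earlier characterizations of $\m{NP}$ by rewriting that we
know of obtain nondeterminism by giving up confluence~\cite{BCMT01,B10,AM10}. Here it arises in
confluent systems, from the choice of a rule whose conditions will succeed.

The classes of Definition~\ref{def:classes} reflect familiar ways of proving confluence,
namely orthogonality~\cite{SMI95} and infeasibility of critical pairs~\cite{SM14}. We are not
aware of an earlier connection between infeasibility and $\m{UP}$. Since $\m{P} \neq \m{UP}$
is equivalent to the existence of worst-case one-way functions~\cite{GS88},
Corollary~\ref{cor:realistic} also links the cost of infeasible overlaps to cryptography.

Lemma~\ref{lem:standard} is a standardization theorem, proved in the inductive style of
Kashima~\cite{K00}. Evaluating several candidates of which at least one is needed goes back to
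Kennaway~\cite{K89} and to the necessary sets of Sekar and Ramakrishnan~\cite{SR93}. Property
($\ast$) is the familiar fact that contradictory certificates share a query~\cite{BI87}. What
Lemma~\ref{lem:evaluator} adds is a bound on the total work, including the work on conditions.

Counting calls instead of successful steps is customary in the cost analysis of logic
programs~\cite{DL93}, and the evaluator of Theorem~\ref{thm:attempts} is the usual innermost
one. Mikkelsen, Gl\"uck, and Kirkeby~\cite{MGK21} report both rewrite steps and function calls
in experiments with conditional systems. Our results show that, unless $\m{P} = \m{NP}$, a
polynomial bound on the former does not ensure that any efficient evaluator exists.

\subsection{Avenues for Future Work}

\paragraph{Syntactic criteria.}
Confluence and unambiguity are semantic properties, so parts (2) and (3) of
Theorem~\ref{thm:main} do not give syntactic characterizations of $\m{UPSV}$ and $\m{NPSV}$. It
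would be useful to know which automatic infeasibility criteria, beyond exclusivity, still
guarantee polynomial-time evaluation.

\paragraph{Non-confluent systems.}
Theorem~\ref{thm:np} does not need confluence, but Theorem~\ref{thm:attempts} does. We have not
given a measure for engines that backtrack over the different results of a condition.

\begin{thebibliography}{99}
\small

\bibitem{AKS04}
M.~Agrawal, N.~Kayal, and N.~Saxena.
PRIMES is in P.
\emph{Annals of Mathematics}, 160(2):781--793, 2004.

\bibitem{AM10}
M.~Avanzini and G.~Moser.
Closing the gap between runtime complexity and polytime computability.
In \emph{Proc.\ 21st RTA}, LIPIcs 6, pages 33--48, 2010.

\bibitem{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem{B78}
G.~Berry.
Stable models of typed $\lambda$-calculi.
In \emph{Proc.\ 5th ICALP}, LNCS 62, pages 72--89, 1978.

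\bibitem{BI87}
M.~Blum and R.~Impagliazzo.
Generic oracles and oracle classes.
In \emph{Proc.\ 28th FOCS}, pages 118--126, 1987.

\bibitem{B10}
G.~Bonfante.
Observation of implicit complexity by non confluence.
arXiv:1005.0519, 2010.

\bibitem{BCMT01}
G.~Bonfante, A.~Cichon, J.-Y.~Marion, and H.~Touzet.
Algorithms with polynomial interpretation termination proof.
\emph{Journal of Functional Programming}, 11(1):33--53, 2001.

\bibitem{BV20}
L.~Bulteau and S.~Vialette.
Recognizing binary shuffle squares is NP-hard.
\emph{Theoretical Computer Science}, 806:116--132, 2020.

\bibitem{BS14}
S.~Buss and M.~Soltys.
Unshuffling a square is NP-hard.
\emph{Journal of Computer and System Sciences}, 80(4):766--776, 2014.

\bibitem{DLM12}
U.~Dal Lago and S.~Martini.
On constructor rewrite systems and the lambda calculus.
\emph{Logical Methods in Computer Science}, 8(3), 2012.

\bibitem{DL93}
S.~K. Debray and N.-W.~Lin.
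Cost analysis of logic programs.
\emph{ACM Transactions on Programming Languages and Systems}, 15(5):826--875, 1993.

\bibitem{GS88}
J.~Grollmann and A.~L. Selman.
Complexity measures for public-key cryptosystems.
\emph{SIAM Journal on Computing}, 17(2):309--335, 1988.

\bibitem{K00}
R.~Kashima.
A proof of the standardization theorem in $\lambda$-calculus.
Research Report C-145, Tokyo Institute of Technology, 2000.

\bibitem{K89}
J.~R. Kennaway.
Sequential evaluation strategies for parallel-or and related reduction systems.
\emph{Annals of Pure and Applied Logic}, 43(1):31--56, 1989.

\bibitem{KMS17}
C.~Kop, A.~Middeldorp, and T.~Sternagel.
Complexity of conditional term rewriting.
\emph{Logical Methods in Computer Science}, 13(1:6):1--56, 2017. arXiv:1510.07276.

\bibitem{MGK21}
M.~B. Mikkelsen, R.~Gl\"uck, and M.~H. Kirkeby.
An inversion tool for conditional term rewriting systems: a case study of Ackermann inversion.
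arXiv:2109.02810, 2021.

\bibitem{O02}
E.~Ohlebusch.
\emph{Advanced Topics in Term Rewriting}.
Springer, 2002.

\bibitem{SR93}
R.~C. Sekar and I.~V. Ramakrishnan.
Programming in equational logic: beyond strong sequentiality.
\emph{Information and Computation}, 104(1):78--109, 1993.

\bibitem{S94}
A.~L. Selman.
A taxonomy of complexity classes of functions.
\emph{Journal of Computer and System Sciences}, 48(2):357--381, 1994.

\bibitem{SM14}
T.~Sternagel and A.~Middeldorp.
Conditional confluence (system description).
In \emph{Proc.\ RTA-TLCA}, LNCS 8560, pages 456--465, 2014.

\bibitem{SMI95}
T.~Suzuki, A.~Middeldorp, and T.~Ida.
Level-confluence of conditional rewrite systems with extra variables in right-hand sides.
In \emph{Proc.\ 6th RTA}, LNCS 914, pages 179--193, 1995.

\bibitem{V76}
L.~G. Valiant.
Relative complexity of checking and evaluating.
\emph{Information Processing Letters}, 5(1):20--23, 1976.

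\end{thebibliography}

\end{document}
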